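\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\kzC}{\textsc{$(k,z)$-Clustering}\xspace}
\newcommand{\kMeans}{\textsc{$k$-Means}\xspace}
\newcommand{\kMeanspp}{\textsc{$k$-Means++}\xspace}
\newcommand{\kMedian}{\textsc{$k$-Median}\xspace}
\newcommand{\kCenter}{\textsc{$k$-Center}\xspace}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{A Simple Construction of Coresets\\ for Clustering with Missing Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Braverman, Jiang, Krauthgamer and Wu
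[NeurIPS 2021] that clustering with missing values admits small coresets,
computable in near-linear time. Their proof estimates sensitivities by peeling
off \kCenter coresets, which are maintained by a dynamic data structure built
on Gaussian projections. We instead throw the points into random buckets, run
$k+1$ steps of farthest-first traversal in each bucket on a random set of
coordinates, and count how often each point is chosen. The analysis takes about
a page and uses only the pigeonhole principle and a Chernoff bound. It recovers
the theorem for all parameters, with a smaller coreset. A variant of the
argument makes the coreset size independent of the number of points, which they
left as an open problem.
\end{abstract}

\section{Introduction}

We study \kzC, which generalizes \kMedian ($z=1$) and \kMeans ($z=2$), on $n$
points in $\RR^d$ that may each lack up to $j$ coordinates. The distance from a
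data point to a center is measured on the coordinates that the data point has.
An $\epsilon$-coreset is a weighted subset of the data whose cost is within a
factor $1\pm\epsilon$ of the true cost, for every choice of $k$ centers.

The usual coreset constructions rely on the triangle inequality, which fails
for this distance. Marom and Feldman~\cite{MF19} handled the case $j=1$, as an
instance of clustering lines. Braverman, Jiang, Krauthgamer and
Wu~\cite{BJKW21} handled every $j$, and used their coreset to make the
approximation scheme of Eiben et al.~\cite{EFG21} run in near-linear time.
To state their result, write $\tilde O(f)$ for $O(f\operatorname{polylog} f)$
and let
\[
  \Lambda:=\frac{(j+k)^{j+k}}{j^jk^k}\le\bigl(e(j+k)\bigr)^{\min\{j,k\}}
  \qquad(\text{with }0^0=1).
\]
Their main theorem~\cite[Theorem 3.1]{BJKW21} produces, with constant
probability, an $\epsilon$-coreset of size
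\begin{equation}\label{eq:old}
  m_0=\tilde O\!\left(z^z(j+k)\Lambda k^{z+2}\cdot
       \frac{(d\log n)^{1+z/2}}{\epsilon^2}\right)
  \quad\text{in time}\quad
  \tilde O\bigl((j+k)\Lambda k^2nd+m_0\bigr).
\end{equation}
They also show that the exponential dependence on $\min\{j,k\}$ cannot be
avoided in bounds of this form. We know of no other proof of their theorem.

\subsection{Our Results}

\paragraph{A simpler proof.}
Our main contribution is a short proof of the following statement.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
An $\epsilon$-coreset for \kzC with missing values, of size
$m=\tilde O(3^z\Lambda k^2d^{1+z/2}\epsilon^{-2}\log n)$, can be found with
constant probability in time $\tilde O(\Lambda knd+m)$.
\end{theorem}

Since $3^z\le 4z^z$ for all $z\ge1$, this implies both bounds
in~\eqref{eq:old} throughout the range of parameters. Apart from textbook
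facts, the proof imports a single result, the general importance-sampling
theorem of~\cite{FSS20}, on which the original proof also rests.

\paragraph{Size independent of $n$.}
Removing the dependence on $\log n$ is posed as a future direction
in~\cite{BJKW21}. In Section~\ref{sec:nfree} we obtain size
$\tilde O(12^z\Lambda k^2d^{1+z/2}\epsilon^{-2})$, still in near-linear time,
by replacing our inner loop with \kMeanspp seeding. That section is not needed
for Theorem~\ref{thm:informal}.

\subsection{Technical Overview}

Importance sampling reduces the problem to bounding the \emph{sensitivity} of
each point, which is the largest fraction of the cost that it can account for.
In~\cite{BJKW21}, these bounds come from the reduction of Varadarajan and
Xiao~\cite{VX12a}, which repeatedly computes a \kCenter coreset and deletes it
from the data. Each of these coresets must be correct for all center sets, and
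this calls for a covering family of coordinate sets. The number of deletion
rounds can be linear in $n$. Near-linear time is therefore reached through an
approximate version of Gonzalez's algorithm, a Gaussian projection lemma that
withstands adaptive deletions, and a dynamic farthest-neighbor structure.

We need none of these five components. The reason is that the sensitivity of a
point $x$ is governed by \emph{one} center set $C$, which is determined by the
input. The algorithm does not know $C$, but it suffices that a random experiment
works for this pair $(x,C)$ reasonably often, because there are only $n$ pairs
to take care of.

Suppose that $f$ points, including $x$, are comparably far from $C$ or farther.
Then $x$ should get a score of about $1/f$. If we split the data into about $2f$
random buckets, $x$ is likely to be the only far point in its bucket. If we also
keep a random set of coordinates, and drop the points that lack any of them,
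then the triangle inequality is restored, and with probability at least
$1/\Lambda$ the point $x$ survives and stays far from $C$. Its bucket now
consists of $k$ tight clusters and the outlier $x$, so farthest-first traversal
must choose $x$ within $k+1$ steps. We therefore try every power of two $b$ as
the number of buckets and pay $1/b$ to each chosen point. Each value of $b$ costs
at most $k+1$ in total.

\subsection{Additional Related Work}

Sensitivity sampling was developed in~\cite{LS10,FL11,BFL16,FSS20}. Several other
ideas that we use are also known. Hashing into a geometrically growing number of
buckets was used to bound sensitivities for robust regression by Musco, Musco,
Woodruff and Yasuda~\cite{MMWY22}, who compute Lewis weights in each bucket; see
also~\cite{CWW19}. We adapt their scheme to clustering. Bounding a sensitivity by
counting points of comparable cost is the principle behind~\cite{VX12a}.

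From~\cite{BJKW21} we keep the idea of running Gonzalez's
algorithm~\cite{Gon85} on random coordinate sets, a kind of sampling that also
appears in work on fault tolerance~\cite{DK11}. Lemma~\ref{lem:restrict} is the
part of their argument that concerns a single point and a single center set.
Lemma~\ref{lem:isolate} is a form of Gonzalez's pigeonhole argument, and
Lemma~\ref{lem:vc} is the linearization used in~\cite{FL11,BJKW21}. We prove all
three below. What is new is the way they are combined with hashing, which makes
the peeling and the dynamic algorithm unnecessary.

\section{Preliminaries}

Let $\RR^d_?:=(\RR\cup\{?\})^d$, where ``?'' marks a missing value, and let
$[d]:=\{1,\dots,d\}$. For $x\in\RR^d_?$, let $I_x:=\{i\in[d]:x_i\ne{?}\}$. We
call $x$ a \emph{$j$-point} if $|I_x|\ge d-j$. For $I\subseteq I_x\cap I_y$, put
\[
  \dist_I(x,y):=\Bigl(\sum_{i\in I}(x_i-y_i)^2\Bigr)^{1/2},
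  \qquad
  \dist(x,y):=\dist_{I_x\cap I_y}(x,y).
\]
The distance to a set is the minimum distance to its elements. The data set is
$X\subset\RR^d_?$, with $n=|X|\ge2$. For $I\subseteq[d]$, let
$X_I:=\{x\in X:I\subseteq I_x\}$. On $X_I\cup\RR^d$, the function $\dist_I$
satisfies the triangle inequality and is at most $\dist$. Running times count
arithmetic operations and random draws.

\begin{definition}[\kzC]
A \emph{center set} is a set $C\subset\RR^d$ of $k$ points. Its cost is
$\cost_z(X,C):=\sum_{x\in X}\dist^z(x,C)$.
\end{definition}

\begin{definition}[$\epsilon$-Coreset]
A subset $S\subseteq X$ with weights $w:S\to\RR_+$ is an
\emph{$\epsilon$-coreset} if every center set $C$ satisfies
$\sum_{x\in S}w(x)\dist^z(x,C)\in(1\pm\epsilon)\cost_z(X,C)$.
\end{definition}

\section{Coresets}

\begin{theorem}\label{thm:main}
Let $X\subset\RR^d_?$ consist of $n$ $j$-points, and let $k,z\ge1$ and
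$0<\epsilon<1/2$. A randomized algorithm outputs, in time
$\tilde O(\Lambda knd+m)$, a weighted subset of $X$ of size at most
\[
  m=\tilde O\!\left(3^z\Lambda k^2\cdot\frac{d^{1+z/2}\log n}{\epsilon^2}\right)
\]
that is an $\epsilon$-coreset for \kzC with probability at least $4/5$.
\end{theorem}

The \emph{sensitivity} of $x\in X$ is
\[
  \sigma_x^\star:=\sup_{C}\frac{\dist^z(x,C)}{\cost_z(X,C)},
\]
where $C$ ranges over center sets and $0/0=0$. The following standard theorem
holds for any finite family of nonnegative functions and involves no geometry.
We state it for the functions $C\mapsto\dist^z(x,C)$.

\begin{theorem}[{\cite[Theorem 31]{FSS20}; see also \cite[Section 4]{MSSW18}}]
\label{thm:sampling}
Let $\sigma_x\ge\sigma^\star_x$, for $x\in X$, be positive scores with sum $T$.
Suppose that for every $v:X\to\RR_{>0}$, the family of sets
\begin{equation}\label{eq:ranges}
  \{x\in X: v(x)\dist^z(x,C)\ge r\},\qquad C\text{ a center set},\ r\ge0,
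\end{equation}
has VC-dimension at most $\Delta$, where $\Delta\ge1$. Draw
$N=\lceil c_0\,\epsilon^{-2}\Delta T\log(2+T)\rceil$ independent samples, where
$c_0$ is an absolute constant. Each sample equals $x$ with probability
$\sigma_x/T$, and then adds $T/(N\sigma_x)$ to the weight of $x$. With
probability at least $9/10$, the result is an $\epsilon$-coreset.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:sampling} with the value of $\Delta$ from
Lemma~\ref{lem:vc} and the scores from Lemma~\ref{lem:scores}, both stated below.
This gives
$N=\tilde O\bigl(\epsilon^{-2}\cdot dk\cdot(3\sqrt d)^z\Lambda k\log n\bigr)$.
Drawing the samples takes time $O(n+N\log n)$, and the total failure probability
is at most $1/10+1/10$.
\end{proof}

\begin{lemma}[VC-dimension bound]\label{lem:vc}
For every $v$, the family~\eqref{eq:ranges} has VC-dimension $O(dk\log(2k))$.
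\end{lemma}

\begin{lemma}[Sensitivity bound]\label{lem:scores}
In time $O(\Lambda knd\log^2n)$, Algorithm~\ref{alg:scores} computes scores with
$\sum_{x\in X}\sigma_x=O\bigl((3\sqrt d)^z\Lambda k\log n\bigr)$. With probability
at least $9/10$, all of them are positive and satisfy
$\sigma_x\ge\sigma_x^\star$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:vc}: Bounding the VC-Dimension}

\begin{proof}
Let $\bar x\in\RR^d$ be $x$ with its missing values replaced by $0$, and let
$\mathbf 1_{I_x}$ be the indicator vector of $I_x$. Define
$\phi(x):=v(x)^{2/z}\cdot(\|\bar x\|_2^2,\ \bar x,\ \mathbf 1_{I_x})\in\RR^{2d+1}$.
For every $c\in\RR^d$, expanding the squares gives
\[
  v(x)\dist^z(x,c)\ge r
  \iff
  \bigl\langle\phi(x),\,(1,-2c,c_1^2,\dots,c_d^2)\bigr\rangle\ge r^{2/z}.
\]
Hence each set in~\eqref{eq:ranges} is the preimage under $\phi$ of an
intersection of $k$ halfspaces. Halfspaces in $\RR^{2d+1}$ have VC-dimension
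$D=2d+2$, and the $k$-wise intersections of a family of VC-dimension $D$ have
VC-dimension at most $2Dk\log_2(3k)$~\cite[Lemma 3.2.3]{BEHW89}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scores}: Sensitivities from Random Buckets}

For $Y\subseteq X_I$, let $G_I(Y)$ be the result of the following farthest-first
traversal. Choose any point of $Y$. Then repeatedly choose an unchosen point of
$Y$ that is farthest, under $\dist_I$, from the points chosen so far. Stop after
$\min\{k+1,|Y|\}$ points. This takes time $O(kd|Y|)$ if we store each point's
distance to the chosen set.

\begin{algorithm}[ht]
\caption{Importance scores}\label{alg:scores}
\begin{algorithmic}[1]
\State $\alpha\gets3\sqrt d$, \ $R\gets\lceil16\Lambda\ln(10n)\rceil$, \
       $s_x\gets0$ for all $x\in X$
\For{$R$ independent rounds}
  \State form $I\subseteq[d]$ by keeping each coordinate independently with
         probability $k/(j+k)$ \label{ln:I}
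  \For{each power of two $b$ with $2\le b<4n$}
    \State put each point of $X_I$ in one of $b$ buckets, uniformly and
           independently
    \State for each bucket $Y$ and each $y\in G_I(Y)$, add $1/b$ to $s_y$
  \EndFor
\EndFor
\State \Return $\sigma_x:=16\Lambda\alpha^z s_x/R$ for all $x\in X$
\end{algorithmic}
\end{algorithm}

The analysis needs two observations. A point often stays far from the centers
after the restriction to $I$, and the traversal cannot miss a lone far point.

\begin{lemma}\label{lem:restrict}
Fix a $j$-point $x$ and a center set $C$. With probability at least $1/\Lambda$,
the set $I$ in line~\ref{ln:I} satisfies $I\subseteq I_x$ and
$\dist_I(x,C)\ge\dist(x,C)/\sqrt d$.
\end{lemma}

\begin{proof}
For each $c\in C$, mark one coordinate $i\in I_x$ that maximizes $|x_i-c_i|$, so
that $|x_i-c_i|\ge\dist(x,c)/\sqrt d$. (If $I_x=\emptyset$, mark nothing.) It
suffices that $I$ contains the at most $k$ marked coordinates and avoids the at
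most $j$ missing ones. This has probability at least
$\bigl(\frac{k}{j+k}\bigr)^k\bigl(\frac{j}{j+k}\bigr)^j=1/\Lambda$.
\end{proof}

\begin{lemma}\label{lem:isolate}
Let $x\in Y\subseteq X_I$, let $C$ be a center set, and let $r\ge0$. If
$\dist_I(x,C)\ge3r$, and $\dist_I(y,C)<r$ for all $y\in Y\setminus\{x\}$, then
$x\in G_I(Y)$.
\end{lemma}

\begin{proof}
Otherwise the traversal chooses $k+1$ points other than $x$. Two of them, say $y$
and later $y'$, share a nearest center in $C$, so $\dist_I(y,y')<2r$. By the
triangle inequality, $x$ is at distance more than $2r$ from every other point of
$Y$. The traversal would thus have preferred $x$ to $y'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
Each round tries at most $\log_2(4n)$ values of $b$. Each value takes time
$O(knd)$ and adds at most $b\cdot(k+1)/b=k+1$ to $\sum_x s_x$. This gives the
running time, and also
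\[
  \sum_{x\in X}\sigma_x\le16\Lambda\alpha^z(k+1)\log_2(4n).
\]

Now fix $x\in X$. For a center set $C$, consider the set of far points
\[
  F(C):=\{y\in X:\dist(y,C)\ge\dist(x,C)/\alpha\},
\]
which contains $x$, and let $f:=\min_C|F(C)|\in\{1,\dots,n\}$. Every center set
satisfies $\cost_z(X,C)\ge f\cdot\dist^z(x,C)/\alpha^z$, and so
$\sigma^\star_x\le\alpha^z/f$. By a union bound over $x$, it remains to prove that
\begin{equation}\label{eq:goal}
  \Pr[\sigma_x<\alpha^z/f]\le\frac1{10n}.
\end{equation}

Fix a center set $C$ with $|F(C)|=f$. Let $r:=\dist(x,C)/\alpha$, and let $b$ be
the power of two with $2f\le b<4f$. These choices do not depend on the
algorithm's randomness. Call a round \emph{good} if
\begin{itemize}
\item[(i)] $x\in X_I$ and $\dist_I(x,C)\ge\dist(x,C)/\sqrt d=3r$; and
\item[(ii)] when $b$ buckets are used, the bucket of $x$ contains no other point
  of $F(C)$.
\end{itemize}
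By Lemma~\ref{lem:restrict}, (i) has probability at least $1/\Lambda$. Given any
$I$ that satisfies (i), condition (ii) fails with probability at most
$(f-1)/b<1/2$. Each round is therefore good with probability at least
$1/(2\Lambda)$. By the Chernoff bound, at least $R/(4\Lambda)$ rounds are good,
except with probability at most $e^{-R/(16\Lambda)}\le1/(10n)$.

In a good round, every other point $y$ in the bucket of $x$ has
$\dist_I(y,C)\le\dist(y,C)<r$. By Lemma~\ref{lem:isolate}, $x$ is chosen, and
$s_x$ grows by $1/b>1/(4f)$. Hence $R/(4\Lambda)$ good rounds give
$s_x\ge R/(16\Lambda f)$, that is, $\sigma_x\ge\alpha^z/f$. This
proves~\eqref{eq:goal}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Coresets of Size Independent of $n$}\label{sec:nfree}

The factor $\log n$ in Theorem~\ref{thm:main} is the number of values of $b$. It
can be removed at the price of importing one more result.

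\begin{theorem}\label{thm:nfree}
Theorem~\ref{thm:main} also holds with
$m=\tilde O(12^z\Lambda k^2d^{1+z/2}\epsilon^{-2})$.
\end{theorem}

We use the guarantee of \kMeanspp seeding for $z$-th
powers~\cite[Theorem 5.1]{AV07}. Given at most $n$ points in a Euclidean space of
dimension at most $d$, it selects at most $k$ of them in time $O(knd)$, and the
expected cost of these centers is at most $\gamma:=4^z(\ln k+2)$ times the optimal
\kzC cost. The quantity $g_x$ below, and the inequality that it satisfies, are
the standard sensitivity estimate for data without missing
values~\cite{LS10,VX12b,BLL18}.

\begin{proof}
Replace the inner loop of Algorithm~\ref{alg:scores} by the following step, which
is skipped if $X_I=\emptyset$. Run the seeding on $X_I$ under $\dist_I$ to obtain
centers $A$, and let $\Phi:=\sum_{y\in X_I}\dist_I^z(y,A)$. Partition $X_I$ by
nearest center in $A$, and let $P_x$ be the part that contains $x$. For each
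$x\in X_I$, add to $s_x$ the amount
\[
  g_x:=\frac{\dist_I^z(x,A)}{\Phi}+\frac1{|P_x|},
\]
where again $0/0=0$. At the end, return
$\sigma_x:=8\Lambda\alpha^z\gamma s_x/R+1/n$. The running time is
$O(\Lambda knd\log n)$. Since $\sum_x g_x\le k+1$ in every round,
$\sum_x\sigma_x\le8\Lambda\alpha^z\gamma(k+1)+1$. By Theorem~\ref{thm:sampling}
and Lemma~\ref{lem:vc}, it suffices to show that
$\Pr[\sigma_x<\sigma_x^\star]\le1/(10n)$ for each $x$ with $\sigma^\star_x>0$.

Fix such an $x$, and a center set $C$ of cost $\Psi:=\cost_z(X,C)>0$ with
$\dist^z(x,C)\ge\sigma_x^\star\Psi/2$. Call a round good if $I$ satisfies the
conclusion of Lemma~\ref{lem:restrict} and $\Phi\le2\gamma\Psi$. For every $I$ we
have $\sum_{y\in X_I}\dist_I^z(y,C)\le\Psi$, and so
$\mathbb E[\Phi\mid I]\le\gamma\Psi$. By Markov's inequality, a round is good with
probability at least $1/(2\Lambda)$. As before, at least $R/(4\Lambda)$ rounds are
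good, except with probability at most $1/(10n)$.

In a good round, every $y\in P_x$ satisfies
$\dist_I(x,C)\le\dist_I(x,A)+\dist_I(y,A)+\dist_I(y,C)$. Taking $z$-th powers and
averaging over $y\in P_x$ gives
\[
  \frac{\sigma_x^\star\Psi}{2d^{z/2}}
  \le\dist_I^z(x,C)
  \le3^{z-1}\Bigl(\dist_I^z(x,A)+\frac{\Phi+\Psi}{|P_x|}\Bigr)
  \le3^{z-1}(\Phi+\Psi)\,g_x
  \le3^z\gamma\Psi g_x .
\]
Thus $g_x\ge\sigma_x^\star/(2\alpha^z\gamma)$, and $R/(4\Lambda)$ good rounds give
$\sigma_x\ge\sigma_x^\star$.
\end{proof}

\section{Conclusion}

A coreset must be accurate for all center sets, but a sensitivity bound only has
to deal with one center set per point. Once the ``for all'' guarantee is left to
the sampling theorem, sensitivities under missing values can be estimated by
independent runs of a static greedy algorithm.

\paragraph{Future directions.}
Our bounds are polynomial in $d$, whereas coresets for complete data can have
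size independent of the dimension (see~\cite{FSS20} for \kMeans). It would be
interesting to determine the right dependence on $d$ when values are missing, and
to find an equally short argument for affine subspaces that are not
axis-parallel.

\end{document}
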